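\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ls}{{\rm L}_\sigma}
\newcommand{\Us}{{\rm U}_\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\title{Confinement and extinction in noisy porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $m>1$ and a Gaussian noise $\xi$ that is white in time, we study the large-time behavior of the nonnegative solutions of
\[
 \partial_t u=\Delta(u^m)+\sigma(u)\xi\qquad[t>0,\ x\in\R^d].
\]
Without noise, mass is conserved and the support eventually covers every bounded set. Suppose that $\xi$ has a continuous spatial covariance $\Gamma\ge0$, and that $\sigma(u)\asymp u$ is differentiable at $0$. We prove that, in every dimension and however weak the noise, a compactly supported solution stays in a bounded set forever, and its mass decays at the exact exponential rate $\sigma'(0)^2\Gamma(0)/2$. For space-time white noise on the line and $\sigma(u)\asymp u^\gamma$ with $0<\gamma\le(m+1)/2$, we prove that the solution vanishes in finite time if and only if $\gamma<(m+3)/4$. When $1/2\le\gamma<(m+3)/4$, we also find the survival probability up to constants, uniformly in the initial data.
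\end{abstract}

\section{Introduction}

Fix $d\ge1$ and $m>1$, and let $\xi$ denote a centered Gaussian noise on $\R_+\times\R^d$ with
\[
 {\rm Cov}[\xi_t(x),\xi_s(y)]=\delta_0(t-s)\Gamma(x-y).
\]
We consider the stochastic porous medium equation of It\^o type,
\begin{equation}\label{PME}
 \partial_t u_t(x)=\Delta(u_t^m)(x)+\sigma(u_t(x))\xi_t(x)\qquad[t>0,\ x\in\R^d],
\end{equation}
started from a nonrandom, nonnegative, nonzero $u_0\in L^2(\R^d)$ of compact support. One can view $u$ as the density of a population that spreads under its own pressure in a fluctuating environment.

Until Section \ref{sec:white}, we assume that $\Gamma$ is continuous and nonnegative, and that $\lambda^2:=\Gamma(0)>0$. The function $\Gamma$ may have compact support, and it need not be differentiable. We assume also that $\sigma:\R_+\to\R_+$ is continuous and satisfies
\begin{equation}\label{sig}
 \Ls z\le\sigma(z)\le\Us z\quad\text{for all $z\ge0$},
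 \qquad \lim_{z\downarrow0}\sigma(z)/z=1,
\end{equation}
where $0<\Ls\le\Us<\infty$. The value of the limit is only a normalization. The best-known example is $\sigma(z)=z$; see Barbu, Da Prato, and R\"ockner \cite{BDPR}.

By a \emph{solution} we mean an adapted, weakly continuous process $\{u_t\}_{t\ge0}$ of finite measures, on some filtered probability space that carries $\xi$, with the following properties. Almost surely, $u_t$ has a density $u_t(x)$ for almost every $t$, and $\int_0^t\d s\int(u_s^{m+1}+\sigma(u_s)^2)\,\d x<\infty$ for all $t$. Moreover,
\begin{equation}\label{weak}
 \langle u_t,\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\langle u_s^m,\Delta\phi\rangle\,\d s
 +\int_{(0,t)\times\R^d}\phi(x)\sigma(u_s(x))\,\xi(\d s\,\d x)
\end{equation}
for all $\phi\in C_b^2(\R^d)$, the last term being a Walsh integral \cite{Walsh}. Solutions are constructed in the Appendix. Our results hold for all of them, so uniqueness plays no role. The objects of interest are the \emph{total mass} and the \emph{radius of the range},
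\[
 M_t:=\langle u_t,1\rangle,\qquad
 \mathcal{R}_t:=\sup\{|x|:\ x\in{\rm supp}\,u_s\text{ for some }s\le t\}.
\]

When there is no noise, $M_t$ is constant and $\mathcal{R}_t$ grows like $t^{1/(d(m-1)+2)}$; see V\'azquez \cite{Vazquez}. When $\sigma(z)=z$ and the noise is constant in space, a random change of time reduces \eqref{PME} to the noiseless equation \cite{Gess}.

For linear noise that is smooth but not constant in space, the propagation of the support has been studied by Barbu and R\"ockner \cite{BR}, Gess \cite{Gess}, and Fischer and Gr\"un \cite{FG}. The speed of propagation is finite, and the bounds of \cite{Gess} are optimal for short times. See \cite{GSU,SU} for recent results on conservative noise. This theory leaves open what becomes of the support as $t\to\infty$. The simulations of Grillmeier and Gr\"un \cite{GG} indicate that the noise slows it down on average.

On the other hand, the heat equation [$m=1$] has a phase in which the noise does not matter at large times. Chen, Cranston, Khoshnevisan, and Kim \cite{CCKK} prove that on $\Z^d$, $d\ge3$, the total mass has a positive limit with positive probability when the noise is weak; see \cite{MSZ} for $\R^d$. One might expect such a phase for \eqref{PME} when $\Gamma$ is integrable and $m<2-2/d$. Indeed, in that case the quadratic variation of $M$, computed along the noiseless solution, is finite. Our first theorem shows that there is no such phase.

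\begin{definition}
A solution of \eqref{PME} is \emph{confined} if $\sup_{t\ge0}\mathcal{R}_t<\infty$ a.s.
\end{definition}

\begin{theorem}\label{th:main}
For all $d\ge1$, $m>1$, and $\lambda>0$, every solution of \eqref{PME} is confined, and
\begin{equation}\label{rate}
 \lim_{t\to\infty}\frac1t\log M_t=-\frac{\lambda^2}{2}\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{remark}
The rate in \eqref{rate} is the one that we would find at a single point if we deleted the diffusion term. We do not know whether the condition $\Gamma\ge0$ is needed.
\end{remark}

In Theorem \ref{th:main} the mass stays positive at all times. For space-time white noise we have $\lambda=\infty$, and one can ask when the mass vanishes in finite time. Our second result answers this on the line, for coefficients $\sigma(z)\asymp z^\gamma$ [see Theorem \ref{th:white}]. The threshold is $\gamma=(m+3)/4$, which lies in the superlinear range. When $1/2\le\gamma<(m+3)/4$ we show that
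\[
 \P\{M_t>0\}\asymp\min\left(1\,,\ M_0\,t^{-(m+2-2\gamma)/(m+3-4\gamma)}\right),
\]
with constants that do not depend on the initial data.

A few words are in order about the origins of our methods. Fractional moments of the total mass are a classical tool for linear systems; see Liggett \cite[Chapter IX]{Liggett} and Mueller and Tribe \cite{MT}. We use them in the form given in \cite{CCKK}, where It\^o's formula for a concave function of the mass is combined with a lower bound on the quadratic variation. That lower bound degenerates as the solution spreads. We therefore apply concave functions to \emph{local} quantities and then sum over space, as Comets and Vargas \cite{CV} do for directed polymers. The new difficulty is the flux $u^m$ between neighboring regions, which the local mass does not control. We absorb it by means of quadratic energies of negative order, which are standard for this equation in their global form \cite{BDPR,DGG}. For white noise we also need to sum over all length scales.

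Throughout, $c$ and $C$ denote positive constants that may change from line to line. The \emph{drift} of a semimartingale is the time derivative of its finite-variation part. We often suppress the time variable and write $\int$ for an integral over space. An estimate that is stated at time zero holds also conditionally at a stopping time, with the same proof.

\section{Two preliminary estimates}

This section contains an energy identity [Lemma \ref{lem:ito}] and a bound on the distance that the support can travel in unit time [Lemma \ref{lem:step}].

The choice $\phi\equiv1$ in \eqref{weak} shows that $M$ is a continuous nonnegative local martingale, with $\d\langle M\rangle_t=q_t\,\d t$ and
\begin{equation}\label{q}
 q:=\iint\Gamma(x-x')\sigma(u(x))\sigma(u(x'))\,\d x\,\d x'\le\lambda^2\Us^2M^2.
\end{equation}
Let $T_N:=\inf\{t:M_t\ge N\}$. By optional stopping,
\begin{equation}\label{max}
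 \P\{T_N<\infty\}\le M_0/N\quad\text{and}\quad \E\langle M\rangle_{T_N}\le N^2.
\end{equation}
In particular, $q$ is a.s.\ bounded and integrable on $(0\,,\infty)$. By \eqref{q} we can also write
\begin{equation}\label{expo}
 M_t=M_0\exp\left(Z_t-\tfrac12\langle Z\rangle_t\right)>0,
\end{equation}
where $Z$ is a martingale with $\d\langle Z\rangle_t=q_tM_t^{-2}\,\d t\le\lambda^2\Us^2\,\d t$. Thus $Z_t=o(t)$ a.s.

For $\mu>0$, let $G$ denote the convolution kernel of $(\mu^2-\Delta)^{-1}$. It is positive and radially decreasing. The function $G+|\nabla G|$ is in $L^s$ for $1\le s<d/(d-1)$, and it is integrable against $\e^{c|x|}$ for every $c<\mu$. Define $\|w\|_G^2:=\langle w\,,G*w\rangle$. For every $\mu$ this is an equivalent Hilbert norm on $H^{-1}(\R^d)$, and it is monotone on nonnegative measures.

\begin{lemma}\label{lem:ito}
Let $\psi\in C_b^2(\R^d)$ be nonnegative, and set $Q:=\|\psi u\|_G^2$ and $p:=\psi\cdot G*(\psi u)$. Then $Q$ is a finite continuous semimartingale. Its martingale part is $2\int p\,\sigma(u)\,\d\xi$, and its drift is
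\begin{equation}\label{driftQ}
 -2\int\psi^2u^{m+1}
 +2\int u^m\left[(\mu^2\psi+\Delta\psi)\,G*(\psi u)+2\nabla\psi\cdot\nabla G*(\psi u)\right]+I,
\end{equation}
where $I:=\langle\psi\sigma(u)\,,(G\Gamma)*(\psi\sigma(u))\rangle$. Moreover,
\begin{equation}\label{IQ}
 I\le\lambda^2\Us^2Q\quad\text{and}\quad \d\langle Q\rangle_t\le4\lambda^2\Us^2Q_t^2\,\d t.
\end{equation}
\end{lemma}

\begin{proof}
We use It\^o's formula for the squared norm in a Gelfand triple $V\subset H\subset V^*$ \cite[Theorem 4.2.5]{LR}. It applies, and gives continuity in $H$, when the process is in $L^{m+1}$ in time with values in $V$, its drift is in $L^{(m+1)/m}$ with values in $V^*$, and the Hilbert--Schmidt norm of its noise coefficient is square integrable. We localize so that these norms have finite moments.

Take $V:=L^2\cap L^{m+1}$, $H:=(H^{-1},\|\cdot\|_G)$, and the process $\psi u$. We have $\|u\|_2\le M+\|u\|_{m+1}$. The drift acts on $v\in V$ as $\langle u^m,\Delta(\psi\,G*v)\rangle$. Since $\Delta G=\mu^2G-\delta_0$, this is bounded by $C\|u\|_{m+1}^m\|v\|_{m+1}$. The squared Hilbert--Schmidt norm is $I\le C\|u\|_2^2$. The formula therefore applies, and yields \eqref{driftQ}. Finally, \eqref{IQ} follows from $\Gamma\le\lambda^2$, \eqref{sig}, and the identity $\int pu=Q$.
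\end{proof}

The next proof is an iteration of a kind that goes back, for stochastic equations, to Krylov \cite{Krylov} and Fischer and Gr\"un \cite{FG}.

\begin{lemma}\label{lem:step}
Let $\mu=1$. There exist $C,\alpha\in(0\,,\infty)$, independent of $u_0$, such that
\[
 \P\{\mathcal{R}_1>\mathcal{R}_0+2\ell\}\le\frac{M_0}{N}+C\ell^{-2}(1+\ell^{-\alpha})N^{m-1},
\]
for all $\ell>0$ and $N\ge\max(M_0\,,\|u_0\|_G^{2/(m+1)})$.
\end{lemma}

\begin{proof}
Let $H:=G+|\nabla G|$. Because $H\in L^s$ for some $s\in(1\,,m+1)$, Young's convolution inequality and interpolation give $\|H*w\|_{m+1}\le C\|w\|_1^\theta\|w\|_{m+1}^{1-\theta}$ for some $\theta\in(0\,,1)$. Set $\alpha:=2(m+1)/\theta$. Then for all $\varepsilon,\Lambda>0$ and $w\ge0$,
\begin{equation}\label{interp}
 \Lambda\int w^m\,(H*w)\le\varepsilon\int w^{m+1}+C_\varepsilon\Lambda^{\alpha/2}\|w\|_1^{m+1}.
\end{equation}

Define $B$ by $B^{m-1}=2^{\alpha+3}$, and let
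\[
 \ell_k:=2^{-k}\ell,\qquad N_k:=B^{-k}N,\qquad D_0:=\mathcal{R}_0,\qquad D_{k+1}:=D_k+\ell_k.
\]
Let $A_0:=\R^d$, and $A_k:=\{|x|\ge D_k\}$ for $k\ge1$. Set $\psi_0\equiv1$. For $k\ge0$ choose a smooth $\psi_{k+1}:\R^d\to[0\,,1]$ that vanishes on $\{|x|\le D_k\}$, equals $1$ on $A_{k+1}$, and satisfies $|\nabla\psi_{k+1}|^2+|\Delta\psi_{k+1}|\le C\ell_k^{-2}$. Define
\begin{gather*}
 \tau_k:=1\wedge\inf\{t:\ \langle u_t,\psi_j\rangle\ge N_j\text{ for some }j\le k\},\\
 \mathcal{E}_k:=\E\int_0^{\tau_k}\d t\int_{A_k}u_t^{m+1}.
\end{gather*}
The mass of $A_k$ is at most $N_k$ until time $\tau_k$.

We apply Lemma \ref{lem:ito} to the nonnegative process $\exp(-\lambda^2\Us^2t)\|\psi_ju_t\|_G^2$. The exponential factor disposes of the term $I$. When $j=0$, \eqref{interp} lets us absorb the second term of \eqref{driftQ} into the first, and so
\[
 \mathcal{E}_0\le C\left(\|u_0\|_G^2+N^{m+1}\right)\le CN^{m+1}.
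\]
When $j=k+1$ the process starts from zero, and the second term of \eqref{driftQ} is at most $C(1+\ell_k^{-2})\int w^m(H*w)$ with $w:=u\1_{A_k}$. Hence, for every $\varepsilon>0$,
\[
 \mathcal{E}_{k+1}\le\varepsilon\mathcal{E}_k+C_\varepsilon(1+\ell_k^{-\alpha})N_k^{m+1}.
\]
We take $\varepsilon:=\frac12B^{-m-1}$ and find by induction that $\mathcal{E}_k\le C(1+\ell_k^{-\alpha})N_k^{m+1}$.

Next, \eqref{weak} with $\phi=\psi_{k+1}$ and H\"older's inequality give
\[
 N_{k+1}\P\{\tau_{k+1}<\tau_k\}\le C\ell_k^{-2}\,\E\int_0^{\tau_k}\d t\int_{A_k}u_t^m
 \le C\ell_k^{-2}\mathcal{E}_k^{(m-1)/m}N_k^{1/m}.
\]
Consequently,
\[
 \P\{\tau_{k+1}<\tau_k\}\le C\ell_k^{-2}(1+\ell_k^{-\alpha})N_k^{m-1}
 \le C2^{-k}\ell^{-2}(1+\ell^{-\alpha})N^{m-1}.
\]
Also, $\P\{\tau_0<1\}\le M_0/N$. Outside all of these events, $\tau_k=1$ for every $k$. In that case $u_t\{|x|\ge\mathcal{R}_0+2\ell\}\le\inf_kN_k=0$ for all $t\le1$.
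\end{proof}

\section{Proof of Theorem \ref{th:main}}

There are three steps. We prove the upper bound in \eqref{rate}, deduce confinement from it, and then use confinement to prove the lower bound.

\subsection{Proof of exponential dissipation}

Our goal is to show that
\begin{equation}\label{upper}
 \limsup_{t\to\infty}\frac1t\log\left(M_t+\|u_t\|_G\right)\le-\frac{\lambda^2}{2}\qquad\text{a.s.}
\end{equation}
This statement does not depend on $\mu$. The idea is to cut space into cells so small that the noise is nearly constant on each. The noise then makes a small power of the energy of a cell decay at a fixed rate. Diffusion between cells opposes this, but only at a rate that vanishes with the local mass, and the local mass is controlled by the integrable function $q$.

Fix $\eta\in(0\,,1/20)$. Choose $\delta>0$ so that
\[
 \Gamma(x)\ge(1-\eta)\lambda^2\quad\text{if $|x|\le2\delta$},\qquad
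 |\sigma(z)-z|\le\eta z\quad\text{if $z\le\delta$}.
\]
Let $r\in(0\,,\delta/\sqrt d)$ be a small number, to be fixed shortly, and take $\mu:=3/r$. For $y\in r\Z^d$ define
\[
 \psi_y(x):=\exp\left(-\sqrt{1+|x-y|^2/r^2}\right),\qquad Y_y:=\|\psi_yu\|_G,\qquad
 \Phi:=\sum_{y\in r\Z^d}Y_y^\eta.
\]
We write $Q_y=Y_y^2$ and $p_y$ for the quantities in Lemma \ref{lem:ito}. By \eqref{expo}, $Y_y>0$. Since $u_0$ has compact support, $\Phi_0<\infty$.

Let us first show that most of $Q_y$ comes from the vicinity of $y$, on average over $y$. Define
\[
 \pi_y:=Q_y^{-1}\int_{|x-y|>\delta}p_yu\ \in[0\,,1].
\]
By the Cauchy--Schwarz inequality, $\pi_yY_y\le\|\1_{\{|x-y|>\delta\}}\psi_yu\|_G$. If $|x-y|>\delta$ and $y'$ is a lattice point nearest to $x$, then $|y'-y|\ge\delta/2$ and $\psi_y(x)\le C\e^{-|y-y'|/r}\psi_{y'}(x)$, where $C$ depends only on $d$. Monotonicity of the norm and the triangle inequality now give
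\[
 \pi_yY_y^\eta\le(\pi_yY_y)^\eta\le C\sum_{|y'-y|\ge\delta/2}\e^{-\eta|y-y'|/r}\,Y_{y'}^\eta.
\]
The sum of $\e^{-\eta|j|}$ over $j\in\Z^d$ with $|j|\ge\delta/(2r)$ tends to zero with $r$. We can therefore fix $r$ so small that
\begin{equation}\label{far}
 \sum_y\pi_yY_y^\eta\le\eta\Phi.
\end{equation}
From here on, constants may depend on $\eta$, $\delta$, and $r$.

Next we fix $y$, drop it from the notation, and estimate the drift of $Y^\eta$. We have $|\nabla\psi|+|\Delta\psi|\le C\psi$ and $\psi(x')\le\e^{|x-x'|/r}\psi(x)$. Let
\[
 H(x):=\left(G(x)+|\nabla G(x)|\right)\e^{|x|/r},\qquad \mathcal{H}:=\int\psi^2u^m\,(H*u).
\]
The second term of \eqref{driftQ} is at most $C\mathcal{H}$, and $\int_{\{u>\delta\}}pu\le\delta^{1-m}\mathcal{H}$. Therefore, by the choice of $\delta$,
\[
 I\le(1+\eta)^2\lambda^2Q+C\mathcal{H}.
\]
Since $\Gamma\ge0$, we also have
\begin{align*}
 \frac{\d\langle Q\rangle_t}{\d t}
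 &\ge4(1-\eta)^3\lambda^2\left(\int_{\{|x-y|\le\delta,\ u\le\delta\}}pu\right)^2\\
 &\ge4(1-\eta)^3\lambda^2\,Q\,(Q-2\pi Q-C\mathcal{H}).
\end{align*}
Note that $(1+\eta)^2-(2-\eta)(1-\eta)^3\le-(1-10\eta)$. By It\^o's formula, the drift of $Y^\eta=Q^{\eta/2}$ is at most
\begin{equation}\label{driftY}
 \frac\eta2\,Q^{\eta/2-1}\left[-2\int\psi^2u^{m+1}+C_0\mathcal{H}-(1-10\eta-4\pi)\lambda^2Q\right],
\end{equation}
for some constant $C_0$.

Because $\int H\e^{|x|/r}<\infty$, we can write $H=H_1+H_2$, where both parts are even and nonnegative, $H_2$ is bounded with compact support, and $C_0\int H_1\e^{|x|/r}\le1$. By Minkowski's inequality, convolution with $C_0H_1$ is a contraction on $L^{m+1}(\psi^2\,\d x)$. The inequalities of H\"older and Young then give
\[
 -2\int\psi^2u^{m+1}+C_0\mathcal{H}\le C\int\psi^2(H_2*u)^{m+1}.
\]
Every ball of radius $\delta$ has mass at most $C\sqrt q$, thanks to \eqref{sig} and $\Gamma\ge0$. Hence $H_2*u\le C\sqrt q$ everywhere. Moreover $H_2*H_2\le CG$, so that
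\[
 \int\psi^2(H_2*u)^2\le C\int\left(H_2*(\psi u)\right)^2\le CQ.
\]
It follows that \eqref{driftY} is at most
\begin{equation}\label{driftY2}
 \frac\eta2\,Y_y^\eta\left[C_1q^{(m-1)/2}-(1-10\eta-4\pi_y)\lambda^2\right].
\end{equation}

Until time $T_N$, the bracket in \eqref{driftY2} is bounded. Together with \eqref{IQ}, this implies that $\E\sup_{s\le t\wedge T_N}Y_y(s)^\eta\le C_{N,t}Y_y(0)^\eta$. We may therefore sum over $y$. In view of \eqref{far}, we find that
\[
 \Phi_t\exp\left(\frac\eta2\int_0^t\left[(1-14\eta)\lambda^2-C_1q_s^{(m-1)/2}\right]\d s\right)
\]
is a continuous nonnegative local supermartingale. It is thus a.s.\ bounded. Since $q$ is bounded and integrable and $m>1$, we have $\int_0^tq_s^{(m-1)/2}\,\d s=o(t)$. Consequently,
\[
 \limsup_{t\to\infty}\frac1t\log\Phi_t^{1/\eta}\le-\frac{(1-14\eta)\lambda^2}{2}\qquad\text{a.s.}
\]
Finally, $\sum_y\psi_y\ge c$, and the mass of the lattice cell around $y$ is at most $CY_y$. Therefore $M+\|u\|_G\le C\sum_yY_y\le C\Phi^{1/\eta}$. We obtain \eqref{upper} by letting $\eta\downarrow0$.\qed

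\subsection{Proof of confinement}

Now let $\mu=1$. We apply Lemma \ref{lem:step} conditionally at each integer time $n$, with $\mathcal{R}_n$ in place of $\mathcal{R}_0$. Letting $\ell\to\infty$ and then $N\to\infty$, we see by induction that $\mathcal{R}_n<\infty$ a.s.\ for all $n$.

Let $\Omega_n:=\{M_n+\|u_n\|_G\le\e^{-\lambda^2n/4}\}$. By \eqref{upper}, almost surely $\Omega_n$ occurs for all large $n$. On $\Omega_n$ we may use the lemma with $\ell:=n^{-2}$ and $N:=\exp\{-\lambda^2n/(8m+8)\}$. This gives
\[
 \P\left(\Omega_n\cap\{\mathcal{R}_{n+1}>\mathcal{R}_n+2n^{-2}\}\right)\le Cn^{4+2\alpha}\e^{-cn}.
\]
By the Borel--Cantelli lemma, $\mathcal{R}_{n+1}-\mathcal{R}_n\le2n^{-2}$ for all large $n$, a.s.\qed

\subsection{Proof of the lower bound in \eqref{rate}}

By \eqref{expo}, it suffices to prove that
\begin{equation}\label{QVZ}
 \limsup_{t\to\infty}\frac{\langle Z\rangle_t}{t}\le\lambda^2\qquad\text{a.s.}
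\end{equation}
This is immediate when $\sigma(z)=z$. In general we must check that little of the mass sits in high peaks.

Let $\mu=1$, $Q:=\|u\|_G^2$, and $\mathcal{D}:=\int u^{m+1}$. By Lemma \ref{lem:ito} and \eqref{interp}, the drift of $Q$ is at most $-\mathcal{D}+CM^{m+1}+CQ$. Confinement shows that $\inf_tQ_t/M_t^2>0$ a.s. Hence $M^{m+1}/Q$ is bounded, and $\liminf_{t\to\infty}t^{-1}\log Q_t>-\infty$ by \eqref{expo}. The martingale part of $\log Q_t$ is $o(t)$, by \eqref{IQ}. It\^o's formula for $\log Q$ therefore yields
\[
 \Xi:=\limsup_{t\to\infty}\frac1t\int_0^t\frac{\mathcal{D}_s}{Q_s}\,\d s<\infty\qquad\text{a.s.}
\]

Fix $A>0$. The times at which $\mathcal{D}>AQ$ have upper density at most $\Xi/A$. For every $\varepsilon>0$, $G$ is the sum of a bounded function and a function of $L^1$-norm at most $\varepsilon$. Thus
\[
 Q\le\varepsilon\|u\|_2^2+C_\varepsilon M^2\le\varepsilon(M+\mathcal{D})+C_\varepsilon M^2.
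\]
If $\mathcal{D}\le AQ$ and $\varepsilon\le1/(2A)$, this gives $\mathcal{D}/M\le2A(\varepsilon+C_\varepsilon M)$. Since $M_t\to0$, it follows that $\mathcal{D}/M\to0$ along the times at which $\mathcal{D}\le AQ$.

For every $\eta>0$, \eqref{sig} implies that $\int\sigma(u)\le(1+\eta)M+C_\eta\mathcal{D}$. As $q\le\lambda^2(\int\sigma(u))^2$, the left side of \eqref{QVZ} is at most $\lambda^2(1+\eta)^2+\lambda^2\Us^2\Xi/A$. Let $A\uparrow\infty$ and $\eta\downarrow0$ to complete the proof.\qed

\section{Space-time white noise on the real line}\label{sec:white}

We now take $d=1$ and $\Gamma=\delta_0$, and allow $u_0$ to be any nonzero finite measure. In place of \eqref{sig}, we assume that $\sigma$ is continuous and
\begin{equation}\label{siggamma}
 \Ls z^\gamma\le\sigma(z)\le\Us z^\gamma\quad\text{for all $z\ge0$},\qquad\text{where }0<\gamma\le\frac{m+1}{2}.
\end{equation}
The definition of a solution is unchanged. The bounds \eqref{max} remain valid, now with $\d\langle M\rangle_t=\int\sigma(u_t)^2\,\d x\,\d t$.

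Dareiotis, Gerencs\'er, and Gess \cite{DGG} constructed solutions on a bounded interval for this range of growth rates, with a smallness condition at the endpoint. They also explain how the case $m=2$, $\gamma=1/2$ arises formally from branching particles that repel one another. When $m=1$, the exponent $\gamma=1$ separates compact support \cite{MP} from strict positivity \cite{Mueller}. Finite-time extinction is known for stochastic fast diffusion on bounded domains \cite{BDPR}, and for the porous medium equation with transport noise and an absorbing boundary \cite{Hensel}. In our setting there is no boundary, and the diffusion conserves mass.

Define the \emph{extinction time} $\zeta:=\inf\{t:M_t=0\}$, after which $u$ vanishes identically, and let
\[
 \kappa:=\frac{m+3-4\gamma}{m+2-2\gamma}.
\]

\begin{theorem}\label{th:white}
If $\gamma\ge(m+3)/4$, then $\zeta=\infty$ a.s. If $\gamma<(m+3)/4$, then $\zeta<\infty$ a.s., and
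\begin{equation}\label{tailU}
 \P\{\zeta>t\}\le CM_0t^{-1/\kappa}\qquad[t>0].
\end{equation}
If $1/2\le\gamma<(m+3)/4$, then also
\begin{equation}\label{tailL}
 \P\{\zeta>t\}\ge c\min\left(1\,,M_0t^{-1/\kappa}\right)\qquad[t>0].
\end{equation}
The constants depend only on $m$, $\gamma$, $\Ls$, and $\Us$.
\end{theorem}

To see where $\kappa$ comes from, set
\[
 a:=m+1-2\gamma,
\]
and consider a bump of height $h$ and width $\ell$. Diffusion changes it in time $\ell^2h^{1-m}$, and the noise changes it in time $\ell h^{2-2\gamma}$. The two times agree when $\ell=h^a$, and then they equal the $\kappa$th power of the mass of the bump. The next two lemmas make this time scale rigorous, one in each direction.

Both lemmas use the following form of It\^o's formula. Let $J$ be a bounded, continuous, symmetric function on $\R^2$ such that, as a distribution,
\[
 \partial_x^2J(x\,,x')=j(x\,,x')+\sum_ic_i(x)\,\delta_0(x-x'-r_i),
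\]
where the sum is finite, $j$ is bounded, and the $c_i$ are bounded and continuous. Then $\iint J\,\d u\,\d u$ has martingale part $2\int[\int J(x\,,x')u(\d x')]\sigma(u(x))\,\xi(\d s\,\d x)$ and drift
\begin{equation}\label{itoJ}\begin{split}
 2\iint j(x\,,x')u^m(x)u(x')\,\d x\,\d x'&+2\sum_i\int c_i(x)u^m(x)u(x-r_i)\,\d x\\
 &+\int J(x\,,x)\sigma(u(x))^2\,\d x.
\end{split}\end{equation}
Indeed, let $u^\varepsilon$ be a spatial mollification of $u$. Apply the product rule to $u^\varepsilon(x)u^\varepsilon(x')$, integrate against $J$, and integrate by parts. For almost every time, $u^\varepsilon\to u$ in $L^1\cap L^{m+1}$ and $(u^m)^\varepsilon\to u^m$ in $L^1\cap L^{(m+1)/m}$, and mollification does not increase these norms. The mollifications of $J$ converge boundedly and pointwise. Hence \eqref{itoJ} follows by dominated convergence.

\begin{lemma}\label{lem:slow}
Suppose that $\gamma\ge1/2$. There exists $\varepsilon_0>0$ such that, for all $N>0$, if $M_0=N/2$ then
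\[
 \P\left\{N/4<M_s<N\text{ for all }s\le\varepsilon_0N^\kappa\right\}\ge\tfrac12.
\]
\end{lemma}

\begin{proof}
For $r>0$ take $J:=(1-|x-x'|/r)_+$. Then $0\le\iint J\,\d u\,\d u\le M^2$, and \eqref{itoJ} equals
\[
 -\frac2r\int\left(u^m(x+r)-u^m(x)\right)\left(u(x+r)-u(x)\right)\d x+\int\sigma(u)^2.
\]
Since $(v^m-w^m)(v-w)\ge|v-w|^{m+1}$ for $v,w\ge0$, \eqref{max} implies that
\begin{equation}\label{besov}
 \E\int_0^{T_N}\|u_s(\cdot+r)-u_s\|_{m+1}^{m+1}\,\d s\le N^2r.
\end{equation}
The average $\bar u:=R^{-1}\int_0^Ru(\cdot+r)\,\d r$ satisfies $\int\bar u^{m+1}\le M^{m+1}R^{-m}$. Comparing $u$ with $\bar u$, and choosing $R^{m+1}=tN^{m-1}$, we obtain
\[
 \E\int_0^{t\wedge T_N}\d s\int u_s^{m+1}\le C\left(N^2R+tN^{m+1}R^{-m}\right)\le CN^2(tN^{m-1})^{1/(m+1)}.
\]
We also have $\E\int_0^{t\wedge T_N}M_s\,\d s\le tN$. Because $1\le2\gamma\le m+1$, H\"older's inequality with weights $(2\gamma-1)/m$ and $a/m$ yields
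\[
 \E\langle M\rangle_{t\wedge T_N}\le CN^2\left(tN^{-\kappa}\right)^{(a+1)/(m+1)}.
\]
The lemma follows from Doob's inequality.
\end{proof}

The converse is harder. When $\gamma>1$, a low and flat part of the solution feels little noise, and no single length is suited to all parts of the solution. We therefore attach a length to every point.

\begin{lemma}\label{lem:fast}
If $\gamma<(m+3)/4$, then $\E\int_0^{T_N}M_t\,\d t\le CM_0N^\kappa$ for all $N\ge M_0$.
\end{lemma}

\begin{proof}
The process $u_{\ell^2t}(\ell x)$ solves \eqref{PME} with $\sqrt\ell\,\sigma$ in place of $\sigma$. We may therefore assume that $\Ls$ exceeds any given constant that depends only on $m$ and $\gamma$. None of the constants below depends on $\Ls$. Define
\[
 b:=1+\frac1a,\qquad \nu:=b\kappa=2-\frac{m-1}{a}\in(0\,,2),\qquad R:=N^{1/b},
\]
and fix some $\beta\in(1\,,b)$.

\emph{Step 1: The local length.} We regard $\R$ as the boundary of the upper half-plane. For $z=(y\,,r)$ with $r>0$, we thus have $|x-z|^2=(x-y)^2+r^2$. Let
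\[
 K_z(x):=r^{\beta-b}|x-z|^{-\beta},\qquad X(z):=\langle u\,,K_z\rangle.
\]
Suppose that $0<M\le N$. The function $r\mapsto r^{b-\beta}X(y\,,r)$ is positive and decreasing, and $X(y\,,r)\le(R/r)^b$. Hence there is a unique $\rho(y)\in(0\,,R]$ such that $X(y\,,\rho(y))=1$. We claim that
\begin{align}
 X(z)&\le C\left(\frac{|x-z|}{r}\right)^{\beta}\left(\frac{\rho(x)}{r}\right)^{b-\beta}&&\text{if $r\ge\rho(x)$},\label{A}\\
 |x-z|&\ge c\rho(x)&&\text{if $X(z)\le1$},\label{B}\\
 \int\rho(y)^{b-1}\,\d y&\le C_2M.\label{C}
\end{align}

The triangle inequality gives $|x'-(x\,,r)|\le2|x'-z|\,|x-z|/r$ for all $x'\in\R$. Therefore
\[
 X(y\,,r)\le(2|x-z|/r)^\beta X(x\,,r),
\]
and the same bound holds with $X(y\,,r)$ and $X(x\,,r)$ interchanged. Monotonicity in $r$ now proves \eqref{A}. If $X(z)\le1$ and $s:=|x-z|$, then $X(x\,,s)\le CX(y\,,s)\le C$. But $X(x\,,s)\ge(\rho(x)/s)^{b-\beta}$ when $s\le\rho(x)$, and \eqref{B} follows.

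For \eqref{C}, write $s:=|x-(y\,,\rho(y))|$. The definition of $\rho$ says that
\[
 \rho(y)^{b-1}=\int\left(\frac{\rho(y)}{s}\right)^{\beta-1}\frac{u(\d x)}{s}.
\]
We have $\rho(y)^b\le Cs^\beta\rho(x)^{b-\beta}$. This follows from \eqref{A} if $\rho(y)\ge\rho(x)$, and from $\rho(y)\le s$ otherwise. So the integrand is at most $C\rho(x)^\theta s^{-1-\theta}$, where $\theta:=(\beta-1)(1-\beta/b)>0$. By \eqref{B}, $s\ge\max(|x-y|\,,c\rho(x))$. The integral $[\d y]$ of the integrand is therefore bounded uniformly in $x$, which proves \eqref{C}.

\emph{Step 2: A single window.} Fix $z=(y\,,r)$ and write $X:=X(z)$. The noise lowers every concave function of $X$, but the flux $u^m$ can raise it. We add a correction that keeps the functional concave in the mass at each point and makes it dissipate $u^{m+1}$. This use of separate concavity is in the spirit of Burkholder \cite{Burkholder}.

Let $g,\chi$ be smooth functions with values in $[0\,,1]$ such that $g=1$ on $[-1\,,1]$, $g=0$ off $[-2\,,2]$, $\chi=1$ on $[0\,,1/4]$, and $\chi=0$ on $[1/2\,,\infty)$. Set $g_z(x):=r^{-b}g((x-y)/r)$, so that $g_z\le CK_z$. Define
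\begin{gather*}
 P:=\iint g_z(x)g_z(x')\frac{|x-x'|}{r}\,u(\d x)\,u(\d x')\le CX^2,\\
 F_z:=f(X)-\varepsilon\chi(X)P,\qquad\text{where } f(X):=\tfrac13\left[1-(1-X)_+^3\right].
\end{gather*}
If $\varepsilon>0$ is small, then $0\le F_z\le X$. Let
\[
 \mathcal{A}:=\int K_z(x)|x-z|^{-2}u^m(x)\,\d x,\qquad \mathcal{S}:=\int K_z^2\,\sigma(u)^2.
\]
By \eqref{weak}, the drift of $X$ is $O(\mathcal{A})$ and $\d\langle X\rangle_t=\mathcal{S}\,\d t$. The kernel of $P$ vanishes on the diagonal. So \eqref{itoJ} shows that $P$ has drift
\[
 \frac4r\int g_z^2u^{m+1}+O(X\mathcal{A}),
\]
and that $0\le\d\langle X,P\rangle_t\le CX\mathcal{S}\,\d t$.

The second-order terms in It\^o's formula for $F_z$ add up to at most $(\frac12f''(X)+C\varepsilon\1_{\{X\le1/2\}})\mathcal{S}$. Now $f''\le0$ everywhere and $f''\le-1$ on $[0\,,1/2]$. We fix $\varepsilon$ so small that these terms are at most $-\frac14\mathcal{S}\1_{\{X\le1/2\}}$. Since $f'$ vanishes on $[1\,,\infty)$, the drift of $F_z$ is then at most
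\begin{equation}\label{driftF}
 \mathcal{L}_z:=C\1_{\{X(z)\le1\}}\mathcal{A}
 -c\1_{\{X(z)\le1/4\}}\,r^{-2b}\int_{y-r}^{y+r}\left(\Ls^2u^{2\gamma}+\frac{u^{m+1}}{r}\right)\d x.
\end{equation}

\emph{Step 3: Summing over windows.} Let $r_0\in(0\,,R)$ and $\bar\rho:=\max(\rho\,,r_0)$. By \eqref{A}, there is a constant $A\ge2$ such that $X(z)\le1/4$ throughout the set
\[
 W(x):=\left\{(y\,,r):\ \tfrac12A\bar\rho(x)\le r\le A\bar\rho(x),\ |y-x|\le r\right\}.
\]
We integrate \eqref{driftF} with respect to the measure
\[
 \omega(\d z):=r^{\nu+b-2}\1_{\{r_0\le r\le AR\}}\,\d y\,\d r.
\]
By \eqref{B} and polar coordinates, the resulting coefficient of $u^m(x)$ is at most
\[
 C\int_{|x-z|\ge c\bar\rho(x)}r^{\nu+\beta-2}|x-z|^{-\beta-2}\,\d y\,\d r\le C\bar\rho(x)^{\nu-2}.
\]
Here we have used that $\nu+\beta>1$ and $\nu<2$. In the negative terms we keep only $z\in W(x)$. This set has area of order $\bar\rho(x)^2$, so the coefficients of $\Ls^2u^{2\gamma}$ and $u^{m+1}$ are at least $c\bar\rho^{\nu-b}$ and $c\bar\rho^{\nu-b-1}$ in absolute value.

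Let $h:=\bar\rho^{\,b-1}=\bar\rho^{1/a}$ and $v:=u/h$. The three powers of $\bar\rho$ above are $h^{1-m}$, $h^{1-2\gamma}$, and $h^{-m}$. Thus
\[
 \int\mathcal{L}_z\,\omega(\d z)\le\int h\left[C_3v^m-c\Ls^2v^{2\gamma}-cv^{m+1}\right]\d x.
\]
Fix $\delta\in(0\,,1)$ so that $(C_3+1)C_2\delta\le1/2$. When $v\le\delta$, the bracket is at most $C_3v$. If $\Ls$ is large enough, then the bracket is at most $-v$ for all $v\ge\delta$: the last term takes care of large $v$, and the middle term takes care of the rest. Since $h\le\max(\rho^{b-1},r_0^{b-1})$, \eqref{C} gives
\begin{equation}\label{total}\begin{split}
 \int\mathcal{L}_z\,\omega(\d z)&\le-M+(C_3+1)\int u\,\1_{\{u\le\delta h\}}\\
 &\le-\frac M2+(C_3+1)\int u\,\1_{\{u\le r_0^{b-1}\}}.
\end{split}\end{equation}
The last bound holds trivially when $M=0$.

Let $T$ be the minimum of $n$, $T_N$, and the first time that $\int_0^t\d s\int(u_s^{m+1}+\sigma(u_s)^2)$ reaches $n$. Since $0\le F_z\le X(z)$,
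\[
 0\le\langle u_0,K_z\rangle+\E\int_0^T\mathcal{L}_z\,\d t\qquad\text{for every $z$}.
\]
We integrate this with respect to $\omega$; Fubini's theorem applies because $r_0>0$. As $\int K_z(x)\,\d y=Cr^{1-b}$, the first term contributes at most $CM_0R^\nu=CM_0N^\kappa$. Now use \eqref{total} and let $r_0\downarrow0$. The last term in \eqref{total} disappears by dominated convergence, and we are left with $\E\int_0^TM_t\,\d t\le CM_0N^\kappa$. Finally, let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:white}]
Suppose first that $\gamma<(m+3)/4$, so that $\kappa>0$. For $k\in\Z$, let $\Theta_k$ be the total time that $M$ spends in $(2^{k-1},2^k]$. Then $\zeta=\sum_k\Theta_k$.

Start at a stopping time at which $M\le2^k$. By Lemma \ref{lem:fast}, the conditional expectation of the time spent in $(2^{k-1},2^k]$ before $M$ reaches $2^{k+1}$ is at most $C2^{k\kappa}$. That level is reached with conditional probability at most $1/2$. Summing over successive returns, we find that the part of $\Theta_k$ that comes after any stopping time has conditional expectation at most $C2^{k\kappa}$. Also, $M$ reaches $[2^{k-1},\infty)$ with probability at most $2^{1-k}M_0$. We write $\Theta_k^p$ as an integral over ordered times and condition repeatedly in order to obtain
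\[
 \E\,\Theta_k^p\le p!\,(C2^{k\kappa})^p\,2^{1-k}M_0\qquad[p=1,2,\ldots].
\]

Fix $p>2/\kappa$, and choose $n\in\Z$ so that $2^{n\kappa}\le t<2^{(n+1)\kappa}$. If $\zeta>t$ and $\sup_sM_s\le2^n$, then $\Theta_k>(1-2^{-\kappa/2})2^{(k-n)\kappa/2}t$ for some $k\le n$. By \eqref{max} and Markov's inequality,
\[
 \P\{\zeta>t\}\le2^{-n}M_0+CM_0\sum_{k\le n}2^{-k}2^{(k-n)p\kappa/2}\le C2^{-n}M_0.
\]
This proves \eqref{tailU}, and hence $\zeta<\infty$ a.s.

If in addition $\gamma\ge1/2$, define $N$ by $\varepsilon_0N^\kappa=t$. Because $M$ is a continuous local martingale that ends at zero, it visits $N/2$ with probability $\min(1\,,2M_0/N)$. Lemma \ref{lem:slow}, applied at the time of the first visit, gives \eqref{tailL}.

Finally, suppose that $\gamma\ge(m+3)/4$, so that $\kappa\le0$. Let $S_k$ be the first time that $M=2^{-k}$, for $k$ so large that $2^{-k}<\min(M_0\,,1/2)$. On $\{S_k<\infty\}$, Lemma \ref{lem:slow} shows that $S_{k+1}\ge S_k+\varepsilon_0$ with conditional probability at least $1/2$. By the conditional Borel--Cantelli lemma, $S_k\to\infty$ a.s. Since $\zeta\ge S_k$ for all such $k$, it follows that $\zeta=\infty$ a.s.
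\end{proof}

\appendix
\section{Existence of solutions}

We construct solutions in both settings by a compactness argument; compare with \cite{DGG}. Divide the torus $[-n\,,n)^d$ into cubes $I_j$ of side $1/n$, let $B_j(t):=n^d\xi([0\,,t]\times I_j)$, and consider
\[
 \d U_j=n^2\sum_{i\sim j}\left((U_i^+)^m-(U_j^+)^m\right)\d t+\sigma(U_j^+)\,\d B_j,\qquad U_j(0)=n^du_0(I_j).
\]
The coefficients are continuous, so there is a weak solution up to explosion. A negative coordinate would have nonnegative drift and no noise; hence all coordinates stay nonnegative. Their sum is a nonnegative local martingale. So there is no explosion, and \eqref{max} holds for the step function $u^n:=\sum_jU_j\1_{I_j}$.

Uniformly in $n$ and $|r|\le1$,
\begin{equation}\label{besovn}
 \E\int_0^{t\wedge T_N}\|u^n_s(\cdot+r)-u^n_s\|_{m+1}^{m+1}\,\d s\le C_{N,t}|r|.
\end{equation}
For white noise, the computation that led to \eqref{besov} is exact on the lattice when $nr\in\Z$, and the left side is linear in $r$ between such values. For continuous $\Gamma$ we use the inequalities
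\[
 |v-w|^{m+1}\le\left(v^{(m+1)/2}-w^{(m+1)/2}\right)^2\le C(v^m-w^m)(v-w).
\]
By the second one, It\^o's formula for $\exp(-\lambda^2\Us^2t)\|u^n_t\|_2^2$ bounds the expected time integral of the discrete Dirichlet energy of $(u^n)^{(m+1)/2}$. The first one then gives \eqref{besovn}.

As in Lemma \ref{lem:slow}, \eqref{besovn} bounds the expected integral of $(u^n)^{m+1}$ over any stochastic time interval of length $h$ inside $[0\,,t\wedge T_N]$ by $C(r+hr^{-dm})$, for all $r\in(0\,,1]$. Since $z^m+\sigma(z)^2\le C(1+z^{m+1})$, Aldous's criterion shows that $\langle u^n,\phi\rangle$ is tight for each $\phi\in C_c^\infty$. Thus $u^n$ is tight as a vaguely continuous process. Each spatial mollification of $u^n$ is then tight in $L^{m+1}_{\rm loc}([0\,,\infty)\times\R^d)$, and by \eqref{besovn} so is $u^n$ itself.

Let $(u\,,\xi)$ be a subsequential limit in law of $(u^n,\xi)$. Along the subsequence, $(u^n)^m\to u^m$ in $L^1_{\rm loc}$ and $\sigma(u^n)\to\sigma(u)$ in $L^2_{\rm loc}$. Hence \eqref{weak} holds for $\phi\in C_c^\infty$. By \eqref{max}, the bounds above, and Fatou's lemma, the mass of $u$ is bounded and $\int_0^t\d s\int(u_s^{m+1}+\sigma(u_s)^2)<\infty$ a.s. Dominated convergence extends \eqref{weak} to $\phi\in C_b^2$. In particular $M$ is continuous, and therefore $u$ is weakly continuous.

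\end{document}
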